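\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{A Necessary and Sufficient Condition for Analyticity
of the Entropy Rate of a Hidden Markov Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Marcus proved that the entropy rate of a hidden Markov chain is
analytic in the transition probabilities under positivity assumptions, and
left open the problem of finding necessary and sufficient conditions. We
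solve this problem for all finite hidden Markov chains. The entropy rate is
analytic at a transition matrix if and only if products of the associated
symbol matrices are almost multiplicative in norm and approach rank one
exponentially fast. Equivalently, the word probabilities have a common
zero-free complex neighborhood. No positivity, irreducibility or
aperiodicity is assumed, and there need be no unambiguous symbol.
\end{abstract}

\section{Introduction}

Let $Y$ be a stationary Markov chain on $\{1,\dots,d\}$ with transition
matrix $\Delta$, and let $\Phi$ map the states onto an alphabet with at
least two symbols. The process $Z=\Phi(Y)$ is a \emph{hidden Markov chain}.
If $p(w)$ is the probability of the word $w$ under $Z$, the entropy rate is
$$
H=-\lim_{n\to\infty}\frac1n\sum_{|w|=n}p(w)\log p(w).
$$
We keep $\Phi$ fixed, and write $H(\Delta)$ when $\Delta$ has a unique
stationary vector. We say that $H$ is \emph{analytic at} a stochastic matrix
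$\Delta$ if some real analytic function, defined near $\Delta$ in the space
of real matrices with unit row sums, agrees with $H$ at the strictly
positive matrices. This is analyticity in the natural parametrization
of~\cite{hm06}.

The main theorem of Han and Marcus~\cite[Theorem 1.1]{hm06} says that $H$ is
analytic at $\Delta$ provided that each column of $\Delta$ is zero or
strictly positive and each symbol has a strictly positive column. They also
gave a weaker sufficient condition, in terms of contraction on a limit set,
and pointed out that necessary and sufficient conditions were
unknown~\cite[Section 6]{hm06}. They found such conditions in one case: the
chain is irreducible, the alphabet is binary, and one symbol is unambiguous,
that is, has a single preimage~\cite[Section 7]{hm06}. Later work estimated
the domain of analyticity~\cite{hmp}, gave sufficient conditions for
continuous alphabets and state spaces~\cite{hm15,td}, and obtained
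asymptotic expansions at special boundary points~\cite{hm10}. To our
knowledge the general problem has remained open.

To state the answer, let $I_a=\Phi^{-1}(a)$. For a complex $d\times d$
matrix $M$, let $M_a$ be $M$ with the columns outside $I_a$ replaced by
zero. For a word $w=w_1\cdots w_n$, possibly empty, put
$$
M_w=M_{w_1}\cdots M_{w_n},\qquad N(w)=N_M(w)=qM_w\one,
$$
where $q=(1/d,\dots,1/d)$ and $\one$ is the column of ones. For a stochastic
matrix, $N(w)$ is the probability of $w$ when the chain is started from the
uniform distribution.

\begin{de}
A nonnegative matrix $M$ is \emph{dominated} if there are $c,C>0$ and
$0<\rho<1$ such that, for all words $u,v,w$,
\begin{itemize}
\item[(D1)] $N(uv)\ge c\,N(u)N(v)>0$;
\item[(D2)] every $2\times2$ minor of $M_w$ has modulus at most
$C\rho^{|w|}N(w)^2$.
\end{itemize}
\end{de}

\begin{thm}\label{main}
For every stochastic matrix $\Delta$ the following are equivalent.
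\begin{enumerate}
\item[(a)] $H$ is analytic at $\Delta$.
\item[(b)] $\Delta$ is dominated.
\item[(c)] There is a neighborhood of $\Delta$ in $\C^{d\times d}$ on which
none of the polynomials $M\mapsto N_M(w)$ has a zero.
\end{enumerate}
When they hold, $1$ is a simple eigenvalue of $\Delta$.
\end{thm}

So at a dominated matrix the entropy rate is analytic for every analytic
parametrization. The converse concerns the full parameter space: a special
family through a matrix that is not dominated, such as a constant family,
may still have analytic entropy rate.

The terminology comes from dominated splittings of linear cocycles, which
were characterized through singular values by Bochi and Gourmelon~\cite{bg}
and, for singular matrices, by Morris~\cite{mo}. Ruelle~\cite{ru} proved
analyticity of the top Lyapunov exponent in the matrix entries under a cone
condition of this kind; see~\cite{pe} for dependence on the probabilities
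and~\cite{cdk} for a recent extension. In view of these results the
sufficiency of (b) is to be expected, and we prove it by the contraction
scheme of~\cite{hm06}.

The main content of Theorem~\ref{main} is necessity. With an unambiguous
symbol, Han and Marcus have an explicit series for $H$, and continue it to a
complex zero of one word probability. In general there are exponentially
many words of each length, their zeros accumulate, and the singularities
might cancel. To separate them we multiply the columns of all symbols but
one by a variable $s$. This changes the weights of the words without moving
the zeros of the $N_M(w)$. Analyticity at $s=1$ propagates to $s=0$. There,
each Taylor coefficient in $s$ brings in only finitely many new singular
terms, and a monodromy argument shows that these cannot cancel.

Sections~\ref{products} and~\ref{background} contain preliminaries. We show
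that (b) implies (a) and (c) in Section~\ref{suff}, and that (c) implies (b)
in Section~\ref{zerofree}. The continuation in $s$ is carried out in
Section~\ref{tilt} and used in Section~\ref{nec} to show that (a) implies
(b). Section~\ref{examples} gives examples. The appendices contain a
contraction estimate and the argument needed for transient states.

\section{Products of the Symbol Matrices}\label{products}

We write $|\cdot|$ for the $\ell^1$ norm on vectors and on their exterior
products, and $\|\cdot\|$ for the operator norm on row vectors. Thus
$\|\wedge^2M\|$ is submultiplicative and comparable to the largest modulus
of a $2\times2$ minor of $M$. For $M\ge0$ we have $N(w)\asymp\|M_w\|$. The
letters $c,C$ denote positive constants that may change from line to line.
The $I_a\times I_b$ block of $M$ is $M^{ab}$. Note that $M_a$ and $M^{aa}$
have the same nonzero eigenvalues, with multiplicity. A nonnegative matrix
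\emph{has a gap} if its spectral radius is a positive, algebraically simple
eigenvalue and all other eigenvalues have smaller modulus.

\begin{lem}\label{basic}
Strictly positive matrices are dominated, with locally uniform constants.
If $M$ is dominated, then every $M_a$ has a gap.
\end{lem}

\begin{proof}
For $M>0$ the entries of $M_v\one$ are comparable, uniformly in $v$, which
gives (D1). Birkhoff's contraction theorem for the Hilbert metric~\cite{se}
gives (D2). If $M$ is dominated, (D1) shows that the spectral radius
$\lambda$ of $M_a$ is positive, and (D2) shows that the spectral radius of
$\wedge^2M_a$ is at most $\rho\lambda^2$.
\end{proof}

The function $H$ is continuous on the set of stochastic matrices with a
unique stationary vector. Indeed, it is the infimum of the continuous
functions $H(Z_n|Z_1^{n-1})$ and the supremum of the continuous functions
$H(Z_n|Z_1^{n-1},Y_0)$; see~\cite{bi} or~\cite[Section 4.5]{ct}. An analytic
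extension of $H$ therefore agrees with $H$ at all such matrices.

Call $M\ge0$ \emph{normalizable} if its spectral radius $\Lambda$ is a
positive simple eigenvalue with a right eigenvector $x>0$. Its
\emph{normalization} is the stochastic matrix $\hat M=\Lambda^{-1}X^{-1}MX$,
where $X=\mathrm{diag}(x)$, and we set $H(M)=H(\hat M)$. We say that $H$ is
analytic at $M$ if it extends analytically from the strictly positive
matrices to a full neighborhood of $M$. Normalization is analytic near $M$
and has the right inverse $\Delta'\mapsto\Lambda X\Delta'X^{-1}$. Hence $H$
is analytic at $M$ exactly when it is analytic at $\hat M$. Likewise $M$ is
dominated exactly when $\hat M$ is. We shall often use that analyticity is
an open condition.

A stochastic matrix with a single closed class $S$ can be written
\begin{equation}\label{block}
\Delta=\begin{pmatrix}P&0\\R&Q\end{pmatrix},
\end{equation}
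where $P$ is irreducible and indexed by $S$, and $Q$, which may be empty,
has spectral radius less than $1$. We call $\Delta$ \emph{$a$-regular} if it
has a single closed class and $P_a$ has a gap. The following is proved in
Appendix~\ref{appA}.

\begin{lem}\label{wedge}
If $\Delta$ is $a$-regular, then
$\sum_{|w|=n}\|\wedge^2\Delta_w\|^{1/2}\to0$ as $n\to\infty$.
\end{lem}

\section{Background from Complex Analysis}\label{background}

Besides the theorems of Hurwitz and Harnack, we use four classical facts.

\emph{The two-constants theorem}~\cite{ra}. Let $U$ be a plane domain,
$E\subset U$ a nondegenerate closed segment or disc, and $K\subset U$
compact. There is $\omega\in(0,1]$ such that
$\sup_K|f|\le(\sup_E|f|)^\omega(\sup_U|f|)^{1-\omega}$ for all bounded
holomorphic $f$ on $U$.

\emph{Bernstein's theorem} (see~\cite{si}). Expand a function on a real cube
in products of Chebyshev polynomials, with coefficients $c_\nu$. If it
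extends to a bounded holomorphic function on the product of the Bernstein
ellipses of parameter $r>1$ about the edges, then $|c_\nu|\le Cr^{-|\nu|}$,
with $C$ proportional to the bound. Conversely, this decay makes the series
converge locally uniformly inside that product.

\emph{Zalcman's lemma}~\cite{za,ak}. If a family of holomorphic maps from a
plane domain $U$ to $\mathbb P^{n-1}$ is not normal, then there are members
$F_k$, points $t_k\to t_*\in U$ and numbers $r_k\to0$ such that
$F_k(t_k+r_kz)$ converges locally uniformly to a nonconstant holomorphic map
$\C\to\mathbb P^{n-1}$.

\emph{The Fujimoto--Green theorem}~\cite{fu,gr}. A holomorphic map
$\C\to\mathbb P^{n-1}$ that omits $2n-1$ hyperplanes in general position is
constant.

\section{Proof of Sufficiency}\label{suff}

Let $\Delta$ be stochastic and dominated. In this section $c$ is the
constant of (D1). For words $v$ of a fixed length $n$ and complex $M$ near
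$\Delta$, define
$$
\xi_v=\frac{M_v\one}{N(v)},\qquad \zeta_v=\frac{qM_v}{N(v)},\qquad
E_v=\frac{M_v}{N(v)}-\xi_v\zeta_v .
$$
Then $\zeta_v\one=1$ and $E_v\one=0$. At $M=\Delta$, the row $\zeta_v$ is a
probability vector, the entries of $\xi_v$ lie in $[0,d]$, and
$\zeta_u\xi_v\ge c$ by (D1). Also $\|E_v\|=O(\rho^n)$ by (D2), because each
entry of $dN(v)^2E_v$ is a sum of at most $d^2$ signed minors of $\Delta_v$.
Consequently
$$
\Delta^{2n}=\sum_{|u|=|v|=n}N(u)N(v)(\zeta_u\xi_v)\,\xi_u\zeta_v+O(\rho^n)
\ \ge\ c\,\one q\Delta^n-O(\rho^n).
$$
For large $n$ this matrix has a strictly positive column. So $1$ is a simple
eigenvalue of $\Delta$, and $q\Delta^k$ tends to the stationary vector
$\pi$. For every word $v$, (D1) now gives
\begin{equation}\label{pN}
p(v)=\lim_{k\to\infty}\sum_{|u|=k}N(uv)\ge cN(v).
\end{equation}

Consider the following set of rows, which depends on $M$:
$$
U=\{\ell\in\C^d:\ \ell\one=1,\ |\ell|\le2,\
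\mathrm{Re}\,\ell\xi_v\ge c/2\ \text{ for all }|v|=n\}.
$$
On $U$ define
$$
r_v(\ell)=\ell M_v\one=N(v)\,\ell\xi_v,\qquad
f_v(\ell)=\frac{\ell M_v}{r_v(\ell)}=\zeta_v+\frac{\ell E_v}{\ell\xi_v}.
$$
Choose first $n$ large and then a complex ball $\Omega$ about $\Delta$
small. Then for $M\in\Omega$:
\begin{itemize}
\item each $f_v$ maps $U$ into $U$ with Lipschitz constant at most $1/(16d)$;
\item $\sum_v|r_v(\ell)|\le8d$ on $U$;
\item for $|u|\le n$ we have $N(u)\ne0$ and $qM_u/N(u)\in U$;
\item if $M$ has unit row sums, its stationary vector $\pi$ is holomorphic
in $M$ and, by~(\ref{pN}), lies in $U$.
\end{itemize}
Any $N(w)$ is the product of some $N(u)$ with $|u|<n$ and of factors
$r_v(\ell)$ with $\ell\in U$. None of these vanishes, so (c) holds.

For $M\in\Omega$ with unit row sums put $p(w)=\pi M_w\one$ and
$$
h_k(M)=-\sum_{v_1,\dots,v_k}p(v_1\cdots v_k)
\log r_{v_k}\big(f_{v_{k-1}}\circ\dots\circ f_{v_1}(\pi)\big),
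$$
where $\log r_v(\ell)=\log N(v)+\log\ell\xi_v$ with principal branches. Each
$h_k$ is holomorphic. Since $\sum_{v_0}p(v_0w)=p(w)$, the difference
$h_{k+1}-h_k$ is a sum over $v_0,\dots,v_k$ of $p(v_0\cdots v_k)$ times the
difference of two logarithms, computed from the starting points $\pi$ and
$f_{v_0}(\pi)$. Hence $|h_{k+1}-h_k|\le C(8d)^k(16d)^{-k}$. The $h_k$
converge uniformly, and at stochastic matrices their limit is $nH$. This
proves (a).

\section{Zero-Free Neighborhoods}\label{zerofree}

The case $x=\one$, $y=q$ of the next proposition shows that (c) implies (b).
Normal families were used in a similar way by Regts~\cite{re} to deduce
decay of correlations from absence of zeros.

\begin{pr}\label{zf}
Let $M^0\ge0$, and let a column $x$ and a row $y$ depend holomorphically on
$M$ in a complex neighborhood $\Omega$ of $M^0$. Assume that $x>0$, $y\ge0$
and $y\ne0$ when $M>0$. If none of the functions $G(w)=yM_wx$ has a zero in
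$\Omega$, then $M^0$ is dominated.
\end{pr}

We need a lemma. Let $\D=\{t\in\C:|t|<2\}$.

\begin{lem}\label{montel}
Let $g_0,\dots,g_{3n}$ be linear forms on $\C^n$ with coefficients
holomorphic on $\D$. Suppose that at $t=1$ the coefficients of $g_0$ are
positive and any $n$ of $g_1,\dots,g_{3n}$ are independent. Let $\mathcal F$
be a family of holomorphic maps $F:\D\to\C^n$ such that $F(1)\ge0$ and no
$g_j(F)$, $0\le j\le3n$, has a zero. Then the maps $F/g_0(F)$ are uniformly
bounded on compact subsets of $\D$.
\end{lem}

\begin{proof}
We may assume $n\ge2$. Let $U$ be $\D$ without the discrete set where some
$n$ of $g_1,\dots,g_{3n}$ are dependent. The maps $[F]:U\to\mathbb P^{n-1}$
form a normal family. Otherwise Zalcman's lemma gives a nonconstant entire
curve which, by Hurwitz's theorem, either omits or lies in each hyperplane
$\ker g_j(t_*)$, $j\ge1$. It lies in at most $n-1$ of them, and this
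contradicts the Fujimoto--Green theorem.

Suppose $F/g_0(F)$ is not uniformly bounded on some compact subset of $U$.
Then some limit $F_\infty$ of the $[F]$ is annihilated by $g_0$ at a point
of $U$. By Hurwitz's theorem and connectedness it is annihilated throughout
$U$. This is impossible at $t=1$, where $F_\infty$ is a nonnegative
direction. The maximum principle extends the bound across $\D\setminus U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{zf}]
We first choose a line through $M^0$. For each symbol $b$ fix $b'\ne b$, and
put $n=|I_b|$, $B=M^{bb}$ and $J=M^{bb'}M^{b'b}$. For $M>0$ let $e$ and
$e^*$ be the normalized right and left Perron vectors of $B$. The
determinant of any $n$ of the vectors $B^jJe$, $1\le j\le3n$, is real
analytic on $\{M>0\}$. It is not identically zero: choose $B$ with distinct
positive eigenvalues and $Je$ with no zero coordinate in the eigenbasis, and
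it becomes a nonzero multiple of a generalized Vandermonde determinant. The
same applies to the rows $e^*JB^j$. So we can choose $M^1$, with $M^1-M^0$
strictly positive and small, at which all these determinants are nonzero for
all $b$. We work on the disc $M^0+t(M^1-M^0)\in\Omega$, $t\in\D$.

Put $v_j=b^jb'b^{k+1}$ and $u_j=b^{k+1}b'b^{j+1}$. Then
$$
(M_{v_j}x)|_{I_b}=B^jJB^k\,x|_{I_b},\qquad
(yM_{u_j})|_{I_b}=(yM_b)|_{I_b}\,B^kJB^j .
$$
By Perron's theorem we can fix $k$ so large that, at $t=1$, any $n$ of the
$3n$ vectors in either list are independent.

Apply Lemma~\ref{montel} to the rows $(yM_w)|_{I_b}$, for $w$ ending in $b$,
with the forms given by $x$ and the $M_{v_j}x$. Their values are $G(w)$ and
$G(wv_j)$, so we get $|yM_w|\le C|G(w)|$. Apply it also to the columns
$(M_wx)|_{I_b}$, with the forms $yM_b$ and $yM_{u_j}$. This gives
$|M_{bw}x|\le C\,|(M_wx)|_{I_b}|\le C|G(bw)|$. Thus, for all words and
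locally uniformly on $\D$,
\begin{equation}\label{vec}
|yM_w|+|M_wx|\le C|G(w)|,\qquad |G(uw)|\le C|G(u)G(w)| .
\end{equation}
In particular $|yM_uM_w|\le C|G(u)G(w)|$. As $b$ and $j$ vary, the rows
$yM_{u_j}$ span $\C^d$ at $t=1$, and hence off a discrete set. So the
matrices $A_w=M_w/G(w)$ are locally uniformly bounded off this set, and by
the maximum principle on all of $\D$. It follows that $|G(w)|\asymp N(w)$
for $t\in[0,1]$.

The functions $G(uv)/(G(u)G(v))$ have no zeros and are uniformly bounded on
$|t|\le3/2$ by~(\ref{vec}). By Lemma~\ref{basic} they are bounded away from
zero at $t=1$. Harnack's inequality shows that they are bounded away from
zero at $t=0$, which is (D1). The $2\times2$ minors of $A_w$ are uniformly
bounded on $|t|\le3/2$, and by Lemma~\ref{basic} they are exponentially
small in $|w|$ on $[1/2,1]$. By the two-constants theorem they are
exponentially small at $t=0$, which is (D2).
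\end{proof}

\section{Continuation in the Symbol Weights}\label{tilt}

For a positive function $F$ on words with $F(\emptyset)=1$, define
$$
\phi_F(b)=\log F(b),\qquad
\phi_F(bwb')=\log\frac{F(bwb')F(w)}{F(bw)F(wb')},
$$
where $b,b'$ are symbols and $w$ may be empty. By telescoping,
$\log F(w)=\sum_{i\le j}\phi_F(w_i\cdots w_j)$. Hence, for a stationary
law $p$,
\begin{equation}\label{series}
\lim_{n\to\infty}\frac1n\sum_{|w|=n}p(w)\log F(w)
=\sum_{w\ne\emptyset}p(w)\phi_F(w)
\end{equation}
whenever the series converges absolutely. We write $\phi_M$ when $F=N_M$.
For fixed $M>0$, Lemma~\ref{basic} shows that $\phi_M(w)$ is exponentially
small in $|w|$. The next bound is uniform as entries of $M$ tend to zero.

\begin{lem}\label{cross}
For strictly positive $M$ in a bounded set,
$$
N(bwb')\,|\phi_M(bwb')|\le C\|\wedge^2M_w\|^{1/2}.
$$
\end{lem}

\begin{proof}
Put $\alpha=N(bwb')N(w)$ and $\beta=N(bw)N(wb')$. The Cauchy--Binet formula
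gives $|\alpha-\beta|\le C\|\wedge^2M_w\|$. Each of $N(w)$, $N(bw)$,
$N(wb')$ is at least $cN(bwb')$, so $\min(\alpha,\beta)\ge cN(bwb')^2$. Now
use $\log(1+z)\le\sqrt z$ with $z=|\alpha-\beta|/\min(\alpha,\beta)$.
\end{proof}

Fix a symbol $a$. Let $m(w)$ be the number of letters of $w$ other than $a$,
and put
$$
M[s]=M_a+s\sum_{b\ne a}M_b,\qquad\text{so that}\quad M[s]_w=s^{m(w)}M_w .
$$
Let $\Delta$ be $a$-regular, written as in~(\ref{block}). For $s\ge0$ let
$\Lambda_P(s)>0$ and $\Lambda_Q(s)$ be the spectral radii of $P[s]$ and
$Q[s]$, with $\Lambda_Q=0$ if $Q$ is empty. Assume for some $s_0\in[0,1]$
that
\begin{equation}\label{nocross}
\Lambda_Q(s)<\Lambda_P(s)\qquad(s_0\le s\le1).
\end{equation}
This is automatic when $\Delta$ is irreducible.

For these $s$, $\Lambda_P(s)$ is a simple eigenvalue of $\Delta[s]$. If
$s>0$, then $\Delta[s]$ is normalizable, since every state leads to $S$, and
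its normalization is $a$-regular. The eigenvalue and its spectral projection
extend to holomorphic functions $\Lambda(s,M)$ and $\Pi(s,M)$ on a complex
neighborhood of $[s_0,1]\times\{\Delta\}$. Define
\begin{equation}\label{defL}
p_{s,M}(w)=\frac{s^{m(w)}\,\mathrm{tr}\big(\Pi(s,M)M_w\big)}{\Lambda(s,M)^{|w|}},
\qquad
L(s,M)=\sum_{w\ne\emptyset}p_{s,M}(w)\phi_M(w),
\end{equation}
the second expression only for $M>0$. When $s>0$ and $M>0$, $p_{s,M}$ is the
law of the hidden Markov chain given by the normalization of $M[s]$, and
$$
\log p_{s,M}(w)=m(w)\log s-|w|\log\Lambda(s,M)+\log N_M(w)+O(1).
$$
So~(\ref{series}) gives
\begin{equation}\label{HL}
H(M[s])=\log\Lambda(s,M)-\big(1-p_{s,M}(a)\big)\log s-L(s,M).
\end{equation}

The proof of the next result uses the method of Bernstein and
Siciak~\cite{si} for separately analytic functions.

\begin{pr}\label{prop}
Let $\Delta$ be $a$-regular and satisfy~(\ref{nocross}), and let $H$ be
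analytic at $\Delta$. For small $\eps>0$ there is a holomorphic function on
a neighborhood of $[s_0,1]\times\{\Delta\}$ that equals $L(s,M)$ when $M$
lies in the open cube $\K=\Delta+(0,\eps)^{d\times d}$. Moreover, $H$ is
analytic at $\Delta[s]$ for every positive $s\in[s_0,1]$.
\end{pr}

\begin{proof}
The quantities
$$
\Theta_n(s,M)=|\Lambda(s,M)|^{-n}\sum_{|w|=n}|s|^{m(w)}\|\wedge^2M_w\|^{1/2}
$$
are continuous in $(s,M)$ and submultiplicative in $n$. For each
$s\in[s_0,1]$ we have $\Theta_n(s,\Delta)\to0$. For $s>0$ this is
Lemma~\ref{wedge} applied to the normalization of $\Delta[s]$, and for $s=0$
it holds because $\Delta_a$ then has a gap. By compactness,
$\Theta_n\le C\gamma^n$ with $\gamma<1$ on a neighborhood of
$[s_0,1]\times\{\Delta\}$. For $M>0$, Lemma~\ref{cross} gives
$$
\sum_{|w|=n+2}|p_{s,M}(w)\phi_M(w)|\le C\Theta_n(s,M),
$$
and the terms with $|w|=1$ are bounded. So there is a connected complex
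neighborhood $V$ of $[s_0,1]$ such that, for small $\eps$, $L$ is bounded
and continuous on $V\times\K$ and holomorphic in $s$.

The Chebyshev coefficients $c_\nu(s)$ of $L(s,\cdot)$ on $\K$ are therefore
holomorphic and uniformly bounded on $V$. By hypothesis and~(\ref{HL}), $L$
extends holomorphically to a polydisc about $(1,\Delta)$. The extension
agrees with~(\ref{defL}) for complex $s$ as well, by the identity theorem.
Taking $\eps$ small compared with this polydisc, we get
$|c_\nu(s)|\le C2^{-|\nu|}$ on a disc about $s=1$. By the two-constants
theorem, $|c_\nu(s)|\le C2^{-\omega|\nu|}$ on a smaller neighborhood $V'$ of
the whole segment $[s_0,1]$, for some $\omega>0$. The Chebyshev series thus
defines a holomorphic function for $s\in V'$ and $M$ in a complex
neighborhood of $\overline\K$, and $\overline\K$ contains $\Delta$.

For $s>0$, (\ref{HL}) now gives an analytic function near $\Delta$ that
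equals $H(M[s])$ on $\K$. It equals $H(M[s])$ for all $M>0$ in a ball about
$\Delta$, because $H$ is analytic on the strictly positive matrices by
Section~\ref{suff}.
\end{proof}

\section{Proof of Necessity}\label{nec}

Condition~(\ref{nocross}) is itself a consequence of analyticity. The
following is trivial for irreducible $\Delta$ and is proved in general in
Appendix~\ref{appB}.

\begin{lem}\label{transient}
If $\Delta$ is $a$-regular and $H$ is analytic at $\Delta$,
then~(\ref{nocross}) holds with $s_0=0$.
\end{lem}

\begin{pr}\label{regular}
If $\Delta$ is $a$-regular and $H$ is analytic at $\Delta$, then $\Delta$ is
dominated.
\end{pr}

\begin{proof}
By Lemma~\ref{transient} and Proposition~\ref{prop}, the Taylor coefficients
$L_k(M)$ of $L(s,M)$ at $s=0$ all extend holomorphically from $\K$ to one
complex ball $\Omega$ centered at $\Delta$. Put $\lambda=\Lambda(0,M)$,
$\Pi=\Pi(0,M)$, $x=\Pi\one$ and $y=q\Pi/(q\Pi\one)$. Shrinking $\Omega$, we
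may assume that $x$ and $y$ are holomorphic and that, for some $\rho<1$,
\begin{equation}\label{power}
\lambda^{-n}M_a^n=xy+O(\rho^n)
\end{equation}
uniformly on $\Omega$. Here $yx=1$, and for $M>0$ we have $x>0$ and $y\ge0$.
Set
$$
G(w)=\lambda^{-|w|}\,yM_wx .
$$
By Proposition~\ref{zf} it suffices to show that no $G(w)$ has a zero in
$\Omega$.

\medskip\noindent\emph{A formula for $L_k$.}
We have $G(aw)=G(wa)=G(w)$. So $\phi_G$ vanishes outside the set $\W$ of
nonempty words whose first and last letters differ from $a$. Fix
$M\in\K\cap\Omega$. Then $G(w)\asymp\lambda^{-|w|}N(w)$, and $\phi_G(w)$ is
exponentially small in $|w|$ by Lemma~\ref{basic} and the Cauchy--Binet
formula. Applying~(\ref{series}) to $N$ and to $G$ gives, for small $s>0$,
$$
L(s,M)=\log\lambda+\sum_{w\in\W}p_{s,M}(w)\phi_G(w).
$$
For any $\delta>0$ we have $\sum_{|w|=n}|p_{s,M}(w)|\le C(1+\delta)^n$ when
$|s|$ is small enough. So the series converges uniformly near $s=0$, and
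\begin{equation}\label{Lk}
L_k(M)=\sum_{w\in\W,\ m(w)\le k}\kappa_{k,w}(M)\,\phi_G(w)\qquad(k\ge1),
\end{equation}
where $\kappa_{k,w}$ is the coefficient of $s^k$ in $p_{s,M}(w)$. This
coefficient is holomorphic on $\Omega$, and
\begin{equation}\label{top}
\kappa_{k,w}=G(w)\qquad\text{if }m(w)=k.
\end{equation}
For $m(w)\le k$, (\ref{power}) gives $\|M_w\|\le C_k|\lambda|^{|w|}$.
Cauchy's estimate on the circle $|s|=c/|w|$ then shows that
$|\kappa_{k,w}|\le C_k|w|^k$, locally uniformly on $\Omega$.

\medskip\noindent\emph{Reduction to a finite sum.}
We prove by induction on $k$ that the functions $G(w)$ with $m(w)\le k$ are
uniformly bounded away from zero on every smaller concentric ball
$\Omega'$. For $k=0$ they all equal $1$. Assume the claim for $k-1$, and fix
$\Omega'$.

A long word $w\in\W$ with $m(w)\le k$ has the form $ua^nv$, where
$n\ge(|w|-k)/k$ and $u,v$ are nonempty words with $m(u),m(v)<k$.
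By~(\ref{power}) and the induction hypothesis,
\begin{equation}\label{factor}
G(ua^nv)=G(u)G(v)\big(1+O(\rho^n)\big)\qquad\text{on }\Omega'.
\end{equation}
The same holds after deleting the first letter of $u$, the last letter of
$v$, or both. Hence the ratio defining $\phi_G(w)$ is $1+O(\rho^n)$. For
$|w|$ greater than some $n_0$, the principal logarithm therefore extends
$\phi_G(w)$ to a holomorphic function on $\Omega'$ of size
$O(\rho^{|w|/k})$. The number of words with $m(w)\le k$ grows polynomially
in the length. So the terms of~(\ref{Lk}) with $|w|>n_0$ sum to a
holomorphic function on $\Omega'$.

Consider the finitely many remaining terms. If $m(w)<k$, then $\phi_G(w)$
extends holomorphically to $\Omega'$ by induction. If $m(w)=k$, then
$\phi_G(w)-\log G(w)$ does, since deleting an end letter of $w$ lowers $m$.
By~(\ref{Lk}) and~(\ref{top}), the finite sum
\begin{equation}\label{finite}
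\sum_{w\in\W,\ m(w)=k,\ |w|\le n_0}G(w)\log G(w)
\end{equation}
extends holomorphically from $\K\cap\Omega'$ to $\Omega'$.

\medskip\noindent\emph{Monodromy.}
Suppose some $G(w)$ in~(\ref{finite}) vanishes at $M^*\in\Omega'$. Take
$M^1\in\K\cap\Omega'$ and restrict to the complex line through $M^1$ and
$M^*$, which meets $\Omega'$ in a disc. Every $G(w)$ is positive at $M^1$,
so it has isolated zeros on this disc. Let $\mu_w\ge0$ be its order of
vanishing at $M^*$. Continue~(\ref{finite}) from $M^1$ along a loop that
winds once around $M^*$ and around no other zero of these functions. Its
value at $M^1$ changes by
$$
2\pi i\sum_w\mu_w\,G(w)\big|_{M=M^1}\ne0 .
$$
This contradicts the existence of a single-valued extension.

So the $G(w)$ in~(\ref{finite}) have no zeros in $\Omega'$, and the longer
words are controlled by~(\ref{factor}). Since $\Omega'$ was arbitrary, the
induction is complete.
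\end{proof}

\begin{proof}[Proof that (a) implies (b)]
Let $H$ be analytic at the stochastic matrix $\Delta$. We remove the
regularity assumption in three steps.

\emph{Step 1: if $\Delta$ is irreducible, every $\Delta_a$ has a gap.}
Choose $b\ne a$, and obtain $M$ by adding a small $\eps>0$ to each entry of
$\Delta$ whose row or column index is in $I_b$. Then $M$ is irreducible, $H$
is analytic at $M$, and $M_b$ has a gap because $M^{bb}>0$. Thus $\hat M$ is
$b$-regular, and $M$ is dominated by Proposition~\ref{regular}. By
Lemma~\ref{basic}, $M_a$ has a gap. Since $M^{aa}=\Delta^{aa}$, so does
$\Delta_a$.

\emph{Step 2: if $\Delta$ has a single closed class $S$, it is dominated.}
Suppose $\Phi$ were constant on $S$. Then $H(\Delta)=0$, whereas for
$(1-t)\Delta+t\one q$ with small $t>0$ we have
$H\ge H(Z_1|Y_0)\ge ct\log(1/t)$. This contradicts analyticity, so $\Phi(S)$
has at least two symbols. Replacing $P$ in~(\ref{block}) by a nearby
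strictly positive stochastic matrix $P'$ gives a chain with the entropy rate
of $(P',\Phi|_S)$. Hence the entropy rate for $\Phi|_S$ is analytic at $P$.
By Step 1 applied to $P$, the matrix $\Delta$ is $a$-regular for
$a\in\Phi(S)$, and Proposition~\ref{regular} applies.

\emph{Step 3: $\Delta$ cannot have several closed classes.}
Suppose it does, and let $S$ be any one of them. In each of the others pick
a state and divert a small probability from it into $S$. The resulting
matrix $\Delta'$ has the single closed class $S$, so it is dominated by
Step 2. By~(\ref{pN}), $S$ contains states of every symbol. Moreover,
(\ref{pN}) for the words $a^n$ shows that the spectral radius of $\Delta'_a$
is attained on $S$. Since $\Delta'_a$ has a gap, its restriction to every
other class has strictly smaller spectral radius.

Now fix $a$, and take for $S$ a closed class on which $\Delta_a$ has the
least spectral radius. Every closed class contains every symbol, so we can
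pick the diverted states outside $I_a$. Then $\Delta^{aa}$ is unchanged, and
the previous conclusion contradicts the choice of $S$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Examples}\label{examples}

\begin{exmp}
Suppose that no $\Delta_w$ is zero and that, for some $n$, the support of
each $\Delta_w$ with $|w|=n$ is the product of a set of rows and a set of
columns. Splitting off the first $n$ letters of a long word shows that the
nonzero rows of $\Delta_w$ are entrywise comparable. The last $n$ letters do
the same for columns. So all nonzero entries of $\Delta_w$ are comparable to
$N(w)$, and (D1) follows from $\Delta_u\Delta_v\ne0$. Birkhoff's theorem
gives (D2). Hence $H$ is analytic at $\Delta$. The hypotheses
of~\cite[Theorem 1.1]{hm06} fall under the case $n=1$.
\end{exmp}

\begin{exmp}
If some block $\Delta^{aa}$ is irreducible and periodic, then $H$ is not
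analytic at $\Delta$, by Lemma~\ref{basic}. This holds even if every other
block is strictly positive and every symbol is ambiguous.
\end{exmp}

\begin{exmp}
Deciding analyticity contains the stability problem for products of
nonnegative matrices. Let $A_1=0,A_2,\dots,A_k$ be nonnegative $n\times n$
matrices. Take symbols $0,\dots,k$ with $n+1$ states each, and define an
irreducible matrix $M$ by $M^{ab}=B_b$, where $B_0$ is the matrix of ones
and
$$
B_b=\begin{pmatrix}1&\one^{T}\\0&A_b\end{pmatrix}\qquad(b\ge1).
$$
Then $H$ is analytic at $\hat M$ if and only if the joint spectral radius of
the $A_b$ is less than $1$.

Indeed, if it is less than $1$, then $N(w)$ is comparable to the upper left
entry of $B_w$, which is supermultiplicative. The minors of $B_w$ vanish if
$w$ contains $0$, and are exponentially small otherwise. So $M$ is
dominated. Conversely, let $M$ be dominated, and consider words $w$ without
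$0$. Since $B_wB_1=B_1$, (D1) shows that $N(w)$ is bounded. The entries of
$A_w$ are minors of $B_w$, so they decay exponentially by (D2).
\end{exmp}

\section*{Appendices}
\appendix

\section{Proof of Lemma~\ref{wedge}}\label{appA}

Submultiplicative sums of second exterior powers were used for quantum
trajectories in~\cite{bfpp}. Our hypothesis is a form of the rank one
condition of~\cite{kr}.

For nonnegative rows $\ell,\ell'$ put
$V_n(\ell,\ell')=\sum_{|w|=n}|\ell\Delta_w\wedge\ell'\Delta_w|^{1/2}$. Since
$|u\wedge v|\le|u||v|$, the Cauchy--Schwarz inequality gives
$V_n\le(|\ell||\ell'|)^{1/2}$. The sum $T_n$ in the lemma satisfies
$T_n\le\sum_{i<j}V_n(e_i,e_j)\le d^2$, where the $e_i$ are the coordinate
rows. Also
$$
|V_n(\ell,\ell')-V_n(h,h')|\le T_n\,|\ell\wedge\ell'-h\wedge h'|^{1/2}.
$$
So $V=\limsup_nV_n$ is continuous. It vanishes on the diagonal and is
homogeneous of degree $1/2$ in each argument. It suffices to show that its
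maximum $\kappa$ over pairs of probability vectors is zero.

Suppose $\kappa>0$, and let $(\ell,\ell')$ be a maximizing pair. For each
$n$,
$$
\kappa\le\sum_{|w|=n}V(\ell\Delta_w,\ell'\Delta_w)
\le\kappa\sum_{|w|=n}\big(|\ell\Delta_w|\,|\ell'\Delta_w|\big)^{1/2}\le\kappa .
$$
Equality forces $|\ell\Delta_w|=|\ell'\Delta_w|$ for all $w$. Whenever this
number is positive, the pair $(\ell\Delta_w,\ell'\Delta_w)$, scaled to
probability vectors, is again maximizing. The mass of these scaled pairs
outside $S$, averaged with the weights $|\ell\Delta_w|$, tends to zero as
$n\to\infty$. By compactness we may therefore assume that $\ell$ and $\ell'$
are supported on $S$.

Since $P_a$ has a gap, $\lambda^{-n}P_a^n\to xy$ for some $\lambda>0$ and
nonzero $x,y\ge0$. Since $P$ is irreducible, $\ell P_ux>0$ for some word
$u$. The rows $\lambda^{-n}\ell P_uP_a^n$ and $\lambda^{-n}\ell'P_uP_a^n$
have equal norms, so they converge to the same nonzero multiple of $y$. Thus
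maximizing pairs accumulate on the diagonal, where $V=0$. This is a
contradiction. \qed

\section{Proof of Lemma~\ref{transient}}\label{appB}

We first show that analyticity limits how well a visit to the transient
states can be detected from the output.

\begin{lem}\label{chi}
If $\Delta$ is $a$-regular and $H$ is analytic at $\Delta$, then
$\Lambda_Q(\tau)^2\le\Lambda_P(\tau^2)$ for all $\tau>0$.
\end{lem}

\begin{proof}
Let $\Delta(t)=(1-t)\Delta+t\one q$ for small $t\ge0$, and attach the
subscript $t$ to $\pi,p,N,\phi,H$. Put $\theta=\log(1/t)$. We have
$\pi_t\ge tq$, so $tN_t\le p_t\le dN_t$. Also $t/d\le N_t(wb)/N_t(w)\le1$,
so $|\phi_t|\le C\theta$. By Lemmas~\ref{wedge} and~\ref{cross} and
submultiplicativity, there is $\gamma<1$ with
\begin{equation}\label{unif}
\sum_{|w|=n}N_t(w)|\phi_t(w)|\le C\gamma^n
\end{equation}
uniformly for small $t>0$.

Let $D_n(r\|t)$ be the relative entropy of $p_r$ with respect to $p_t$ on
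words of length $n$. By~(\ref{series}), its rate is
$$
D(r\|t)=-H_r-\sum_wp_r(w)\phi_t(w)\ge0,
$$
and $D(t\|t)=0$. Fix $\delta>0$ with $(1+\delta)\gamma<1$. Put
$t'=(1+\delta)t$ and $\alpha=\delta/(1+\delta)$, so that $t=(1-\alpha)t'$.
By analyticity, $\alpha H_0+(1-\alpha)H_{t'}-H_t=O(t^2)$. With
$\beta=\alpha p_0+(1-\alpha)p_{t'}-p_t$ we get
$$
\alpha D(0\|t)\le\alpha D(0\|t)+(1-\alpha)D(t'\|t)-D(t\|t)
\le Ct^2+\sum_w|\beta(w)\phi_t(w)|.
$$
The product rule gives $\sum_{|w|=n}|\partial_t^2p_t(w)|\le Cn^2$, and so
$\sum_{|w|=n}|\beta(w)|\le Cn^2t^2$. Also
$|\beta(w)|\le C(1+\delta)^{|w|}N_t(w)$, because $\Delta(0)$ and
$\Delta(t')$ are entrywise at most $(1+\delta)\Delta(t)$. Use the first
bound for lengths up to a large multiple of $\theta$, and the second bound
with~(\ref{unif}) beyond that. This gives $D(0\|t)\le Ct^2\theta^4$.

Next we pass to blocks. The matrix $P$ is aperiodic, since otherwise the
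spectrum of $P_a$ would be invariant under a nontrivial rotation. So
$\Delta(t)^g\to\one\pi_t$ exponentially fast, uniformly for small $t$. As
$\pi_t\ge tq$, we have $\Delta(t)^g\le(1+t^2)\one\pi_t$ for some
$g\le C\theta$. Under $p_t$, the joint law of $k$ blocks of length $n$
separated by gaps of length $g$ is then at most $(1+t^2)^k$ times the
product of its marginals. Relative entropy with respect to a product measure
is superadditive, so $D_{k(n+g)}(0\|t)\ge kD_n(0\|t)-kt^2$. Let
$k\to\infty$, and recall that relative entropy dominates squared Hellinger
distance. For every set $\mathcal E$ of words of length $n$ we obtain
\begin{equation}\label{hell}
\Big(\sqrt{p_t(\mathcal E)}-\sqrt{p_0(\mathcal E)}\Big)^2
\le D_n(0\|t)\le C(n+\theta)\,t^2\theta^4 .
\end{equation}

Suppose now that $\kappa=\Lambda_Q(\tau)/\Lambda_P(\tau^2)^{1/2}>1$. Let
$\mathcal E_j$ be the set of words of length $n$ with $m(w)=j$. Then
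$$
\sum_j\tau^jN_0(\mathcal E_j)=q\Delta[\tau]^n\one\ge\frac{\Lambda_Q(\tau)^n}{d},
\qquad
\sum_j\tau^{2j}p_0(\mathcal E_j)\le C\Lambda_P(\tau^2)^n .
$$
Let $\mathcal E=\mathcal E_j$ give the largest term of the first sum, and
put $\nu=N_0(\mathcal E)$. Then $e^{-Cn}\le\nu\le1$ and
$p_0(\mathcal E)\le Cn^2\kappa^{-2n}\nu^2$. Take $t=\kappa^{-n}\nu$. As
$n\to\infty$ we have $\theta\asymp n$ and $p_0(\mathcal E)=o(t\nu)$, while
$p_t(\mathcal E)\ge t(1-t)^n\nu\ge t\nu/2$. So~(\ref{hell}) gives
$t\nu\le Cn^5t^2$, that is, $\kappa^n\le Cn^5$. This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{transient}]
Suppose $\Lambda_Q\ge\Lambda_P$ at some point of $[0,1]$. Replace $Q$ by
$\sigma Q$, with $\sigma>1$ close to $1$, and normalize. The resulting
matrix $\Delta'$ is $a$-regular, $H$ is analytic at $\Delta'$, and its two
spectral radius functions are $\Lambda_P$ and $\sigma\Lambda_Q$. Put
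$$
f(u)=\log\Lambda_P(e^u),\qquad g(u)=\log\big(\sigma\Lambda_Q(e^u)\big)-f(u).
$$
Then $g(0)<0$, and $g(u)>0$ for some $u<0$. The function $f$ is real
analytic. The function $g$ is the maximum of finitely many real analytic
functions, one for each irreducible component of $Q$. By Sard's theorem we
can choose $\sigma$ so that all zeros of these functions are simple. If
$u_*$ is the largest negative zero of $g$, it follows that $g(u_*-h)\ge ch$
for small $h>0$.

Since $g<0$ on $(u_*,0]$, Proposition~\ref{prop} shows that $H$ is analytic
at $\Delta'[e^{u_*+h}]$. Apply Lemma~\ref{chi} to the normalization of this
matrix, with $\tau=e^{-2h}$. We get
$$
2g(u_*-h)\le f(u_*+h)+f(u_*-3h)-2f(u_*-h)=O(h^2),
$$
which is a contradiction for small $h$.
\end{proof}

\end{document}
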